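\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,cite,enumitem,array}
\usepackage[unicode,hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\V}{\mathsf{V}}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{\boldsymbol{\ell}}
\let\leq\leqslant
\let\geq\geqslant
\begin{document}

\title[Finite bases and arbitrary factors]{Arbitrary direct factors and finite bases for additively idempotent semirings}
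\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all additively idempotent semirings $E$, finite or infinite,
such that an arbitrary additively idempotent semiring $S$ is finitely based
exactly when $S\times E$ is. They are the models of four explicit
identities, and they generate exactly ten varieties. For every other $E$,
the equivalence fails for one of fifteen finite semirings $S$ that do not
depend on $E$. Ma and Yue settled the case $|E|=2$. In contrast with that
case, either implication can hold without the other.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

By an \emph{additively idempotent semiring} (\emph{ai-semiring}) we mean a
nonempty set with a semilattice operation $+$ and an associative
multiplication that distributes over $+$ from either side. There are no
constants in the signature, and no algebra is assumed finite unless we say
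so. We write $\V(S)$ for the variety generated by $S$, and $\FB(S)$ for the
statement that $S$ is \emph{finitely based}, that is, that finitely many
identities define $\V(S)$. This paper determines the ai-semirings $E$ for
which
\begin{equation}\label{eq:equiv}
 \FB(S)\quad\Longleftrightarrow\quad\FB(S\times E)
\end{equation}
holds for all ai-semirings $S$.

Ma and Yue \cite{MY} solved this problem for $|E|=2$. The two-element
ai-semirings $L_2,R_2,M_2,D_2,T_2,N_2$ are defined on $\{0,1\}$, with
$x+y=\max(x,y)$ and with $xy$ equal to $x$, $y$, $\max(x,y)$, $\min(x,y)$,
$1$ and $0$, respectively. By \cite[Theorem~1.1]{MY}, the equivalence holds
for all $S$ if $E$ is $M_2$ or $T_2$, and both implications fail for each of
the other four factors.

Our answer involves three ai-semirings. Let $G=\{a,b,c,d,e,\infty\}$, where
all products and all sums of two distinct elements equal $\infty$, except
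that
\[
 a+c=a,\qquad b+d=d,\qquad ab=cb=cd=e.
\]
Let $F_4$ be its subsemiring $\{a,b,e,\infty\}$. Let $F_6$ have the same
elements as $G$, with $ab=cd=e$, and with all other products and all sums of
two distinct elements equal to $\infty$.

\begin{thm}\label{thm:main}
For an ai-semiring $E$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The equivalence \eqref{eq:equiv} holds for every ai-semiring $S$.
\item It holds for every finite ai-semiring $S$.
\item It holds for the fifteen finite ai-semirings $S$ constructed in
Section~\ref{sec:counter}.
\item $E$ satisfies the four identities
\begin{equation}\label{eq:basis}
 \bR+uv\approx\bR+u+v,\qquad
 \bR\in\{xyz,\ x+xy,\ y+xy,\ xy+yz\}.
\end{equation}
\item $E\in\V(G\times M_2)$.
\item $\V(E)$ is one of the ten varieties $\V(E_0)$ and $\V(E_0\times M_2)$,
where $E_0$ appears in Table~\ref{tab:ten}.
\end{enumerate}
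\end{thm}

\begin{table}[htbp]
\centering\small
\caption{The five semirings $E_0$. Here $\bu\preceq\bv$ stands for
$\bu+\bv\approx\bv$.}
\label{tab:ten}
\begin{tabular}{ccl}
\toprule
$E_0$ & $|E_0|$ & Identity separating $E_0$ from the later rows\\
\midrule
trivial & $1$ & $x^2\preceq x$\\
$T_2$ & $2$ & $x\preceq xy$\\
$F_4$ & $4$ & $xv\preceq xy+uv$\\
$F_6$ & $6$ & $xv\preceq xy+uy+uv$\\
$G$ & $6$ & \\
\bottomrule
\end{tabular}
\end{table}

Since $\V(S\times E)=\V(S)\vee\V(E)$, the theorem lists all varieties whose
join with a variety never changes its finite basis property. The positive
results of \cite{MY} account for the four varieties coming from the first
two rows of the table. The theorem adds six more and shows that there are no
others.

For two-element factors the two implications in \eqref{eq:equiv} hold or
fail together. Our second result shows that this pattern ends at order
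three. It also extends the forward counterexamples of \cite{MY}.

\begin{thm}\label{thm:separate}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a three-element $E$ such that $\FB(S)\Rightarrow\FB(S\times E)$
for all $S$, while the converse fails for a finite $S$.
\item There is a four-element $E$ such that $\FB(S\times E)\Rightarrow\FB(S)$
for all $S$, while the converse fails for a finite $S$.
\item Suppose that $\V(E)$ contains one of $L_2,R_2,D_2,N_2$ and is not the
variety of all ai-semirings. Then $S\times E$ is nonfinitely based for some
finite finitely based $S$.
\end{enumerate}
\end{thm}

We do not classify the factors for which just one implication holds, and we
do not try to minimize the orders of the witnesses.

Section~\ref{sec:positive} proves the positive half of
Theorem~\ref{thm:main}, and Section~\ref{sec:counter} the negative half. In
the latter, we exhibit six nonfinitely based products $A\times Q$ with $A$
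finitely based. An arbitrary factor $E$ satisfying \eqref{eq:equiv} must keep
$Q$ out of $\V(A\times E)$, and this forces an identity on $E$. The resulting
identities and two of their duals imply \eqref{eq:basis}.
Theorem~\ref{thm:separate} is proved in Section~\ref{sec:separate}.

The closest earlier work is \cite{MY}. Its theorem on $M_2$ is the only
result about finite bases that we use without proof. Two of its ideas also
reappear here: adding auxiliary summands to the identities of a basis, and
passing information along a long path by means of words that the other factor
cannot produce. We construct semirings from languages following Pol\'ak
\cite{Polak}, with the containment convention of \cite{MY}.

Among related results, Yue, Ren and Gao \cite{YRG} showed that a join of two
finitely based ai-semiring varieties can be nonfinitely based. The semiring
$F_4$ is the flat semiring $S(ab)$; for flat semirings see \cite{JRZ,GRZ}.
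Its commutative analogue $S_c(ab)$ behaves differently, since
$S_c(ab)\times D_2$ is nonfinitely based by Lyu, Ren and Yue \cite{LRY}. Ding
\cite{Ding} showed that adjoining a zero can turn a nonfinitely based
ai-semiring into a finitely based one. The zigzag paths used below are
standard obstructions in the theory of graph homomorphisms \cite{HN}, and
Jackson \cite{Jackson} has related finite axiomatizability in that theory to
finite bases of semirings.

\section{Preliminaries}\label{sec:prelim}

For universal algebra we refer to \cite{BS}. All bases are taken relative to
the ai-semiring axioms. Fix a countably infinite set $X$ of variables, also
called letters. A term is identified with a \emph{polynomial}, a nonempty
finite subset of $X^+$ written as a sum. The set of letters of $\bP$ is
$\con(\bP)$. Words of length one and two are called \emph{singletons} and
\emph{quadratic words}. A word is \emph{linear} if it repeats no letter. A
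\emph{substitution} sends variables to polynomials, and a \emph{word
substitution} sends them to nonempty words. Contexts $\bl,\br\in X^*$ may be
empty.

An \emph{absorption} is an identity $\bw\preceq\bP$ in which $\bw$ is a word.
It is \emph{trivial} if $\bw\in\bP$. It holds in $M_2$ exactly when
$\con(\bw)\subseteq\con(\bP)$. Every identity is equivalent to finitely many
absorptions, and their left sides may be taken linear. To linearize, replace
a variable occurring $k\geq2$ times in $\bw$ by a sum of $k$ new variables
and keep one linear summand on the left. Identifying the new variables
recovers the original absorption.

Let $\mathcal V$ be a variety and $K\subseteq X^+$. We denote by
$\cl_{\mathcal V}(K)$ the set of words $\bw$ such that
$\mathcal V\models\bw\preceq\bP$ for some polynomial $\bP\subseteq K$. This
defines a closure operator, and $K$ is \emph{$\mathcal V$-closed} if
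$\cl_{\mathcal V}(K)=K$. In this notation a variety may be replaced by a
generating semiring or by a basis. Clearly
\begin{equation}\label{eq:product}
 \cl_{S\times E}(K)=\cl_S(K)\cap\cl_E(K).
\end{equation}

The \emph{syntactic semiring} $Q(K)$ is the quotient of the semiring of
polynomials in which $\bP$ and $\bP'$ are identified when
\[
 \bl\bP\br\subseteq K\quad\Longleftrightarrow\quad\bl\bP'\br\subseteq K
 \qquad\text{for all }\bl,\br\in X^*.
\]
This relation is a congruence, because the containment test for a sum or a
product is a conjunction of such tests. If $K$ is a regular language over a
finite alphabet, words have only finitely many different sets of contexts in
$K$, so $Q(K)$ is finite. Computing contexts gives
\[
 F_4\cong Q(\{ab\}),\qquad F_6\cong Q(\{ab,cd\}),\qquad
 G\cong Q(\{ab,cb,cd\}).
\]
In particular, these three algebras are ai-semirings.

We say that $K$ \emph{respects} an absorption $\bp\preceq\bq$ if
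\[
 \bl\sigma(\bq)\br\subseteq K\quad\Longrightarrow\quad
 \bl\sigma(\bp)\br\subseteq K
\]
for all substitutions $\sigma$ and contexts $\bl,\br$. If $\bp$ is linear, it
suffices to check word substitutions. Indeed, each word of $\sigma(\bp)$ is
then $\varphi(\bp)$ for a word substitution with $\varphi(x)\in\sigma(x)$ for
all $x$. The next lemma is a form of \cite[Lemma~2.2]{MY}.

\begin{lem}\label{lem:closed}
The semiring $Q(K)$ satisfies exactly the absorptions that $K$ respects. If
$\Sigma$ is a basis of absorptions for $\mathcal V$, the following are
equivalent:
\textup{(a)} $K$ is $\mathcal V$-closed;
\textup{(b)} $K$ respects every member of $\Sigma$;
\textup{(c)} $Q(K)\in\mathcal V$.
\end{lem}
\begin{proof}
Every assignment in $Q(K)$ lifts to a substitution. This gives the first
assertion, and hence (b)$\Leftrightarrow$(c). Under (c), $K$ respects every
absorption of $\mathcal V$, which gives (a). Finally, (a) implies (b) because
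identities are preserved by substitutions and by multiplication.
\end{proof}

Two consequences will be used often. First, $K$ is $Q(K)$-closed. Hence, for
any language $L$ and word substitution $\varphi$,
\begin{equation}\label{eq:pullback}
 \varphi(L)\subseteq K\quad\Longrightarrow\quad
 \varphi\bigl(\cl_{Q(K)}(L)\bigr)\subseteq K.
\end{equation}
Second, let $S$ be finitely based. Take a finite basis of absorptions with
linear left sides. For each member $\bp\preceq\bq$, add $s\bp\preceq s\bq$,
$\bp t\preceq\bq t$ and $s\bp t\preceq s\bq t$, with $s,t$ new variables. We
call the resulting finite set $\Sigma$ a \emph{rule set} for $S$. A language
$K$ is $S$-closed if and only if $\varphi(\bq)\subseteq K$ implies
$\varphi(\bp)\in K$ for every member $\bp\preceq\bq$ of $\Sigma$ and every
word substitution $\varphi$.

\begin{lem}\label{lem:nfb}
Suppose that for every $n\geq1$ there is a language $L$ that is not
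$S$-closed, although $\cl_S(\bP)\subseteq L$ for every polynomial
$\bP\subseteq L$ with fewer than $n$ summands. Then $S$ is nonfinitely based.
\end{lem}
\begin{proof}
Otherwise take a rule set for $S$, and choose $n$ greater than the number of
summands in each of its right sides. A word substitution does not increase
the number of summands, so the corresponding $L$ is $S$-closed, a
contradiction.
\end{proof}

\begin{lem}\label{lem:fg}
Let $\mathcal V$ be locally finite and let $k\geq1$. Suppose that for every
nonempty $\mathcal V$-closed $K$ and every word $\bw\notin K$, there are a
map $\varphi\colon X\to X$ with at most $k$ values and a $\mathcal V$-closed
$K'$ such that $\varphi(K)\subseteq K'$ and $\varphi(\bw)\notin K'$. Then
$\mathcal V$ is generated by its free algebra of rank $k$, which is finite.
\end{lem}
\begin{proof}
If $\bw\preceq\bP$ fails in $\mathcal V$, apply the hypothesis to
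$K=\cl_{\mathcal V}(\bP)$. The instance $\varphi(\bw)\preceq\varphi(\bP)$ has
at most $k$ variables and still fails in $\mathcal V$. It therefore fails in
the free algebra of rank $k$.
\end{proof}

\section{The universal equivalence}\label{sec:positive}

We use the following theorem of Ma and Yue \cite[Theorem~3.1]{MY}: for every
ai-semiring $S$,
\begin{equation}\label{eq:M2}
 \FB(S)\quad\Longleftrightarrow\quad\FB(S\times M_2).
\end{equation}

\subsection{The six-element factor \texorpdfstring{$G$}{G}}

\begin{thm}\label{thm:G}
For every ai-semiring $S$, we have $\FB(S)\Leftrightarrow\FB(S\times G)$.
Consequently, \eqref{eq:equiv} holds for all $S$ whenever
$E\in\V(G\times M_2)$.
\end{thm}

The first and second letters of the quadratic summands of a polynomial are
its \emph{sources} and \emph{targets}. Call $\bP$ \emph{split} if its
summands have length at most two and its sets of singletons, sources and
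targets are pairwise disjoint. Put
\[
 \mathcal R=\{xyz,\ x+xy,\ y+xy,\ xy+yz\}.
\]
A polynomial is nonsplit exactly when it contains an image of a member of
$\mathcal R$ under a word substitution. In particular, images of nonsplit
polynomials under word substitutions are nonsplit.

\begin{lem}\label{lem:Gtheory}
The semiring $G$ satisfies $\bw\preceq\bP$ if and only if $\bw\in\bP$ or
$\bP$ is nonsplit. Thus $\V(G)$ is defined by the identities $t\preceq\bR$,
$\bR\in\mathcal R$.
\end{lem}
\begin{proof}
Each member of $\mathcal R$ is constantly $\infty$ on $G$, which proves
sufficiency. Now let $\bP$ be split and $\bw\notin\bP$. Assign $c$ to the
sources, $b$ to the targets, $e$ to the singletons and $\infty$ to all other
variables. Then $\bP$ has value $e$. This assignment refutes the absorption
unless $\bw=pq$ for a source $p$ and a target $q$. In that case change the
values of $p,q$ to $a,d$. Since $pq\notin\bP$, the polynomial still has value
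$e$, while $\bw$ has value $\infty$.
\end{proof}

\begin{lem}\label{lem:one}
Every variety $\mathcal V$ either contains $G$ or is defined within
$\mathcal V\vee\V(G)$ by one of the identities
\begin{align}
 x^k&\preceq x &&(k\geq2),\label{eq:r1}\\
 \bh&\preceq xy &&(\bh\in\{x,y\}^+,\ \bh\neq xy),\label{eq:r2}\\
 xv&\preceq xy+uv,\label{eq:r3}\\
 xv&\preceq xy+uy+uv.\label{eq:r4}
\end{align}
\end{lem}
\begin{proof}
Call an absorption $\bw\preceq\bP$ of $\mathcal V$ \emph{new} if it fails in
$G$, that is, if $\bP$ is split and $\bw\notin\bP$. If none is new, then
$G\in\mathcal V$. Otherwise we find one identity of $\mathcal V$ that,
together with the identities of the join, implies all new absorptions. In
each case below we assume that the earlier cases do not occur.

\textbf{Some new absorption has a sum of variables on the right.}
Send the variables of $\bP$ to $x$ and all other variables to $x^2$. This
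gives an identity \eqref{eq:r1}. Now let $\bw'\preceq\bP'$ be any new
absorption and choose $\bp\in\bP'$. The polynomial $\bP'+\bp^k$ is nonsplit,
so $\bw'\preceq\bP'+\bp^k$ holds in the join. Identity \eqref{eq:r1} removes
the summand $\bp^k$.

\textbf{In some new absorption, $\bw$ is not a source followed by a target.}
Send sources to $x$, targets to $y$, singletons to $xy$ and all other
variables to $x^3$. Then $\bP$ becomes $xy$, and $\bw$ becomes a word
$\bh\neq xy$. Thus $\mathcal V$ satisfies \eqref{eq:r2}, and $xy+\bh$ is
nonsplit. The right side of every new absorption has a quadratic summand, so
\eqref{eq:r2} makes it equal to a nonsplit polynomial. We finish as in the
first case.

From now on, every new absorption has the form $pq\preceq\bP$, with $p$ a
source and $q$ a target. Consider the undirected graph whose edges are the
quadratic summands of $\bP$.

\textbf{In some new absorption, $p$ and $q$ lie in different components.}
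Send the sources and targets in the component of $p$ to $x$ and $y$, the
other sources and targets to $u$ and $v$, and the singletons to $xy$. This
gives \eqref{eq:r3}, which directly implies every new absorption.

\textbf{In every new absorption, $p$ and $q$ are connected.}
Choose one of them. Send $p$ to $x$, the other sources to $u$, $q$ to $v$,
the other targets to $y$, and the singletons to $uy$. Since $pq\notin\bP$,
this gives \eqref{eq:r4}. Conversely, \eqref{eq:r4} implies every new
absorption, by induction on the length of a path from $p$ to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
\textbf{From $S$ to $S\times G$.}
Let $\Sigma$ be a rule set for $S$. Let $\Gamma$ consist of the absorptions
$\bp\preceq\bq+\bR$, where $\bp\preceq\bq$ belongs to $\Sigma$ and
$\bR\in\mathcal R$ is written in new variables. This finite set holds in
$S\times G$.

Let $\bw\preceq\bP$ be a nontrivial absorption of $S\times G$, and put
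$K=\cl_\Gamma(\bP)$. Since $\bP$ is nonsplit, $K$ contains an image of some
$\bR\in\mathcal R$. Suppose that $\varphi(\bq)\subseteq K$, where
$\bp\preceq\bq$ is in $\Sigma$. We may choose $\varphi$ on the new variables
so that $\varphi(\bR)\subseteq K$, and then $\varphi(\bp)\in K$. Hence $K$ is
$S$-closed and contains $\bw$. So $\Gamma$ is a basis for $S\times G$.

\textbf{From $S\times G$ to $S$.}
By Lemma~\ref{lem:one}, adding at most one identity to a basis for
$S\times G$ gives a basis for $S$.

Finally, let $E\in\V(G\times M_2)$. Then $S\times E\times G\times M_2$ and
$S\times G\times M_2$ generate the same variety. By what we have proved and
\eqref{eq:M2}, this variety is finitely based if and only if $S\times E$ is,
and also if and only if $S$ is.
\end{proof}

\subsection{The ten varieties}

\begin{lem}\label{lem:ten}
The variety $\mathcal F=\V(G\times M_2)$ is defined by \eqref{eq:basis}. It
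has exactly ten subvarieties, namely those in
Theorem~\ref{thm:main}\textup{(vi)}.
\end{lem}
\begin{proof}
The nontrivial absorptions of $\mathcal F$ are those $\bw\preceq\bP$ with
$\bP$ nonsplit and $\con(\bw)\subseteq\con(\bP)$. So \eqref{eq:basis} holds
in $\mathcal F$. Conversely, let $K$ be the closure of a nonsplit $\bP$ with
respect to \eqref{eq:basis}. For nonempty words $\bu,\bv$, we have
$\bu\bv\in K$ if and only if $\bu,\bv\in K$. Hence $K$ contains every word
over $\con(\bP)$, which proves the first assertion.

Let $\mathcal V\subseteq\mathcal F$. If $M_2\in\mathcal V$, then
$\mathcal V\vee\V(G)=\mathcal F$. Otherwise $\mathcal V$ satisfies some
$\bw\preceq\bP$ with a variable $t\in\con(\bw)\setminus\con(\bP)$. After
renaming, we may assume that $\con(\bP)=\{x\}$ and that $t$ occurs in no
member of $\mathcal R$. Then $\mathcal V$ satisfies
\[
 t\preceq\bR+\bw\preceq\bR+\bP\approx\bR\qquad(\bR\in\mathcal R),
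\]
so $\mathcal V\vee\V(G)=\V(G)$.

Within $\mathcal F$, all identities \eqref{eq:r1} are equivalent, since each
makes $x$ absorb every power of $x$. Likewise, each identity \eqref{eq:r2}
makes $xy$ absorb every word over $\{x,y\}$. Lemma~\ref{lem:one} therefore
leaves at most five possibilities for $\mathcal V$ in each of the two cases.

The five semirings of Table~\ref{tab:ten} satisfy $t\preceq\bR$ for all
$\bR\in\mathcal R$, so they lie in $\V(G)$, whereas $M_2$ does not. The
identity in each row holds in the semiring of that row and in $M_2$, and it
fails in all later rows. Hence the ten listed varieties are distinct.
\end{proof}

\section{Counterexamples for all remaining factors}\label{sec:counter}

We construct five finite finitely based semirings $A_1,\dots,A_5$ and six
finite nonfinitely based products $A\times Q(K)$, one for each row of
Table~\ref{tab:tests}. Let $\mathcal T$ consist of these eleven semirings and
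the multiplicative opposites of the four semirings $A$ and $A\times Q(K)$
from rows 4 and 6.

\begin{thm}\label{thm:tests}
If \eqref{eq:equiv} holds for each of the fifteen semirings
$S\in\mathcal T$, then $E$ satisfies \eqref{eq:basis}.
\end{thm}

\subsection{Five finite finitely based semirings}

Define varieties by the following finite bases:
\begin{align*}
 \mathcal A_1&:\quad x\preceq xyz,\qquad t\preceq x_1x_2x_3x_4;\\
 \mathcal A_2&:\quad x\preceq xy,\qquad t\preceq xyz;\\
 \mathcal A_3&:\quad xyz\preceq t;\\
 \mathcal A_4&:\quad xy\preceq x+uvy,\qquad x\preceq xy+uvy,\qquad
                     z+uvz\preceq uvy+yz;\\
 \mathcal A_5&:\quad t\preceq xyz,\qquad xz\preceq xy+zy,\qquad
                     xy\preceq x+z+xz+zy.
\end{align*}
All words on the left sides are linear, so Lemma~\ref{lem:closed} can be
applied using word substitutions alone.

\begin{lem}\label{lem:describe}
A nonempty language $K\neq X^+$ is closed for the indicated variety if and
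only if the following condition holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\mathcal A_1$ and $\mathcal A_2$, with $k=3$ and $k=2$
respectively: all words of $K$ have length at most $k$, and $K$ contains the
first letter of each of its words of length $k$.
\item For $\mathcal A_3$: $K$ contains all words of length at least three.
\item For $\mathcal A_4$: $K=MY^*\cap X^+$, where $Y\subseteq X$ and $M$ is a
set of words over $X\setminus Y$ of length at most two, possibly including
the empty word.
\item For $\mathcal A_5$: all words of $K$ have length at most two and, for
all letters $x,y,z$,
\begin{align}
 xy,\ zy\in K\quad&\Longrightarrow\quad xz\in K,\label{eq:c1}\\
 x,\ z,\ xz,\ zy\in K\quad&\Longrightarrow\quad xy\in K.\label{eq:c2}
\end{align}
\end{enumerate}
\end{lem}
\begin{proof}
Part (b) is immediate. In (a) and (d), the identity with left side $t$ is
equivalent to the length bound. In each remaining identity, every variable
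occurs on the right in a word of the greatest permitted length. So only
instances with letter images and empty contexts matter, and these give the
stated conditions.

For (c), first let $K$ have the stated form. Whether a nonempty word lies in
$K$ depends only on what remains after deleting its longest suffix from
$Y^*$. If $\bl\bu\bv\by\br\in K$, with $\bu,\bv,\by$ nonempty, then
$\by\br\in Y^+$. Hence $\bl\bx\br\in K$ if and only if $\bl\bx\by\br\in K$.
If also $\bl\by\bz\br\in K$, then $\bz\in Y^+$, because in a word of $K$ only
letters of $Y$ can follow a letter of $Y$. So $\bl\bz\br$ and
$\bl\bu\bv\bz\br$ lie in $K$. Thus $K$ respects the basis.

Conversely, let $K$ be closed. Let $Y$ be the set of letters that occur in
the third or a later position of a word of $K$. The second identity, with
$x=uv$, shows that $K$ contains all prefixes of length at least two of its
words. So each $y\in Y$ ends a word of $K$ of length at least three. The
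three identities now give, for $y\in Y$, $z\in X$ and $\bp\in X^+$,
\[
 \bp\in K\iff\bp y\in K,\qquad\qquad
 yz\in K\ \Longrightarrow\ z\in K\cap Y.
\]
Let $M$ be obtained by deleting from each word of $K$ its longest suffix from
$Y^*$. A nonempty $\mathbf m\in M$ has length at most two, lies in $K$, and
does not end in a letter of $Y$. By the displayed facts, it contains no
letter of $Y$, and $\mathbf mY^*\subseteq K$. If $M$ contains the empty word,
then some $y\in Y$ lies in $K$. For every $z\in Y$ we get $yz\in K$ and then
$z\in K$, so $Y^+\subseteq K$. Therefore $K=MY^*\cap X^+$.
\end{proof}

Let $K$ be as in (d), and regard its quadratic words as the edges of a graph
on $X$. On the sources of $K$, the relation $xz\in K$ is an equivalence
relation. Indeed, \eqref{eq:c1} gives $xx\in K$ for each source $x$. It then
gives symmetry from $zz,xz\in K$, and transitivity follows from symmetry and
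\eqref{eq:c1}. Two sources with a common target are equivalent, again by
\eqref{eq:c1}. Hence
\begin{equation}\label{eq:component}
 xz\in K\quad\text{whenever $x,z$ are sources in the same component.}
\end{equation}

\begin{lem}\label{lem:finite}
The free algebra $A_i$ of rank four in $\mathcal A_i$ is finite and generates
$\mathcal A_i$.
\end{lem}
\begin{proof}
For $i\neq4$, all words of length at least four are equal in $\mathcal A_i$,
so this variety is locally finite. For a finite alphabet $Y$, the language
$Y^+$ is $\mathcal A_4$-closed and has only finitely many closed subsets, by
Lemma~\ref{lem:describe}(c). Polynomials with the same closure are equal in
the variety, so $\mathcal A_4$ is locally finite too.

We check the hypothesis of Lemma~\ref{lem:fg} for a nonempty closed $K$ and a
word $\bw\notin K$.

\textbf{The varieties $\mathcal A_1,\mathcal A_2,\mathcal A_3$.}
Send the letters in the first three positions of $\bw$ injectively into
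$\{a,b,c\}$, and all other letters to $d$. Take $K'=\varphi(K)$, enlarged for
$\mathcal A_3$ by all words of length at least three. This language is
closed. If $|\bw|\leq3$, then $\bw$ is the only preimage of $\varphi(\bw)$;
for $\mathcal A_3$ we even have $|\bw|\leq2$. If $|\bw|>3$, then
$\varphi(\bw)$ is too long to lie in $K'$.

\textbf{The variety $\mathcal A_4$.}
Write $K=MY^*\cap X^+$. Send $Y$ to $d$. Send the letters outside $Y$ in the
first two positions of $\bw$ injectively into $\{a,b\}$, and all remaining
letters to $c$. Take $K'=\varphi(M)d^*\cap X^+$. If
$\varphi(\bw)=\varphi(\mathbf m)d^k$ with $\mathbf m\in M$, then
$\bw\in\mathbf mY^*$, which is impossible.

\textbf{The variety $\mathcal A_5$.}
The following table specifies $\varphi$ and $K'$. We write
$D=\{aa,ab,ba,bb\}$ and, when $\bw=xy$, $N=\{z:zy\in K\}$. Each row excludes
the earlier ones.
\begin{center}
\small
\begin{tabular}{lll}
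\toprule
Case & $\varphi$ & $K'$\\
\midrule
$|\bw|\geq3$ & all $\mapsto a$ & $\{a,aa\}$\\
$\bw=x$ & $x\mapsto a$, rest $\mapsto b$ & $\{b\}\cup D$\\
$\bw=xy$, $x$ not a source & $x\mapsto b$, rest $\mapsto a$ & $\{a,b,aa,ab\}$\\
$x,y$ not connected & component of $x\mapsto a$, rest $\mapsto b$ & $\{a,b,aa,bb\}$\\
$x\notin K$ & $x\mapsto a$, $y\mapsto c$, rest $\mapsto b$ & $\{b,c,bc\}\cup D$\\
$x\in K$ & $N\mapsto b$, $y\mapsto c$, rest $\mapsto a$ & $\{a,c,bc\}\cup D$\\
\bottomrule
\end{tabular}
\end{center}
Each $K'$ satisfies \eqref{eq:c1} and \eqref{eq:c2}. In the last two rows,
$x\notin N$, and \eqref{eq:component} shows that $y$ is not a source and that
$xz\in K$ for all $z\in N$. In the last row, \eqref{eq:c2} then gives
$N\cap K=\varnothing$. It follows in every row that $\varphi(K)\subseteq K'$
and $\varphi(\bw)\notin K'$.
\end{proof}

\subsection{Six nonfinitely based products}

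The last column of Table~\ref{tab:tests} is read off from
Lemma~\ref{lem:describe}. All the languages $K$ in the table are regular, so
the semirings $Q(K)$ are finite.

\begin{table}[htbp]
\centering\small
\caption{The six pairs $(A,K)$.}
\label{tab:tests}
\begin{tabular}{clll}
\toprule
Row & $A$ & $K$ & $\cl_A(K)\setminus K$\\
\midrule
1 & $A_1$ & $\{abc\}$ & $a$\\
2 & $A_2$ & $\{ab,bc\}$ & $a,\ b$\\
3 & $A_3$ & $\{ab,bc\}$ & all words of length at least three\\
4 & $A_2$ & $\{a,b,ab,bc,de\}$ & $d$\\
5 & $A_4$ & $\{ab,bc\}e^*\cup\{d\}$ & $de^k\quad(k\geq1)$\\
6 & $A_5$ & $\{a,ab\}$ & $a^2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{lem:six}
In every row of Table~\ref{tab:tests}, $A\times Q(K)$ is nonfinitely based.
\end{lem}
\begin{proof}
Fix $n\geq1$ and distinct variables $x_0,\dots,x_n,y_0,\dots,y_n,p,q,s,t$.
Consider the zigzag
\[
 Z=\{x_iy_i:0\leq i\leq n\}\cup\{x_iy_{i-1}:1\leq i\leq n\}.
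\]
For each row we define a language $L\supseteq Z$. For $1\leq j\leq n$, let
$L^{(j)}$ be obtained from $L$ by deleting all words that begin with
$x_jy_{j-1}$. Any polynomial in $L$ with fewer than $n$ summands is contained
in some $L^{(j)}$. By \eqref{eq:product}, \eqref{eq:pullback} and
Lemma~\ref{lem:nfb}, it suffices to find
\begin{itemize}
\item a word $\bw\notin L$ lying in both $\cl_A(L)$ and $\cl_{Q(K)}(L)$;
\item for each $j$, a word substitution $\varphi_j$ that maps $L^{(j)}$ into
$K$ and maps every word of $\cl_A(L^{(j)})\setminus L$ outside $K$.
\end{itemize}
The word $\bw$ will always be linear.

\textbf{Row 1.}
Take $L=Z\cup\{x_0pq,\ sty_n\}$ and $\bw=x_0$, which lies in $\cl_A(L)$.
Suppose that $\bl\varphi(L)\br\subseteq\{abc\}$. The two words of length
three force empty contexts, $\varphi(x_0)=a$ and $\varphi(y_n)=c$. Following
the zigzag from $x_0$ gives $\varphi(y_n)=bc$, a contradiction. So $K$
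respects $\bw\preceq L$ vacuously.

Let $\varphi_j$ send $(x_i,y_i)$ to $(a,bc)$ for $i<j$ and to $(ab,c)$ for
$i\geq j$, and send $p,q,s,t$ to $b,c,a,b$. It maps $L^{(j)}$ to $abc$. The
additional words of the closure are $x_0$ and $s$, and both are mapped to
$a\notin K$.

\textbf{Rows 2--5.}
Put $W=Z\cup\{px_0,\ y_nq\}$. We claim that no word substitution $\varphi$
maps $W$ into $K$. Every word of $K$ of length at least two belongs to
$\{ab,bc\}e^*\cup\{de\}$. The only nonempty word that is both a proper prefix
and a proper suffix of members of this set is $b$, so $\varphi(x_0)=b$. Along
the zigzag we obtain $\varphi(y_i)\in ce^*$ and $\varphi(x_i)=b$ for all $i$.
Then $\varphi(y_nq)$ begins with $c$ and is not in $K$, which proves the
claim. In rows 2--4 the words of $K$ have length at most two, so $W$ cannot
be carried into $K$ with nonempty contexts either. In these rows, therefore,
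$\cl_{Q(K)}(W)=X^+$.

For all four rows, let $\varphi_j$ send $(x_i,y_i)$ to $(b,c)$ for $i<j$ and
to $(a,b)$ for $i\geq j$, and send $p,q,s,t$ to $a,c,d,e$. It maps
$W\setminus\{x_jy_{j-1}\}$ into $\{ab,bc\}$.

In row 2, take $L=W$ and $\bw=x_0$. The closure adds only letters, whose
images are letters and so are not in $K$.

In row 3, take $L=W$ and $\bw=px_0y_0$. The closure adds only words of length
at least three, whose images are not in $K$.

In row 4, take $L=W\cup\{p,x_0,\dots,x_n,y_n,st\}$ and $\bw=s$. The
singletons of $L$ are mapped into $\{a,b\}$, and $st$ is mapped to $de$. The
only word that the closure adds to $L$ is $s$, and its image $d$ is not in
$K$.

In row 5, take $L=Wt^*\cup\{s\}$ and $\bw=st$. Then
$\varphi_j(L^{(j)})\subseteq K$. The closure adds to $L$ only the words
$st^k$ with $k\geq1$, whose images $de^k$ are not in $K$. The polynomial
$\bP=s+px_0t+W$ is contained in $L$, and $A_4\models st\preceq\bP$. To see
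that $K$ respects this absorption, suppose that
$\bl\varphi(\bP)\br\subseteq K$. By the claim, $\bl\br$ is nonempty. All
words of $\bl\varphi(\bP)\br$ then have length at least two, so they lie in
$\{ab,bc\}e^*$. This language is $A_4$-closed, and hence it contains
$\bl\varphi(st)\br$.

\textbf{Row 6.}
Take $L=Z\cup\{x_0,x_n\}$ and $\bw=x_0y_n$. By \eqref{eq:component}, the
closure $\cl_A(L)$ contains $x_0x_n$, and by \eqref{eq:c2} it contains $\bw$.
If $\bl\varphi(L)\br\subseteq K$, then the contexts are empty,
$\varphi(x_i)=a$ and $\varphi(y_i)=b$ for all $i$. So $K$ respects
$\bw\preceq L$.

Let each $\varphi_j$ be this substitution. The language
\[
 L^{(j)}\cup\{x_ix_k:\ i,k<j\ \text{ or }\ i,k\geq j\}
\]
satisfies \eqref{eq:c1}. It also satisfies \eqref{eq:c2}, because its two
singletons $x_0,x_n$ lie in different components. It therefore contains
$\cl_A(L^{(j)})$, and its additional words are mapped to $a^2\notin K$.
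\end{proof}

\subsection{Passing to an arbitrary factor}

\begin{lem}\label{lem:transfer}
Let $(A,K)$ be a row of Table~\ref{tab:tests}, and suppose that
\eqref{eq:equiv} holds for $S=A$ and for $S=A\times Q(K)$. Then
$E\models\bh\preceq\bP$ for some word $\bh\in\cl_A(K)\setminus K$ and some
polynomial $\bP\subseteq K$.
\end{lem}
\begin{proof}
Otherwise $K$ is $(A\times E)$-closed, by \eqref{eq:product}.
Lemma~\ref{lem:closed} gives $Q(K)\in\V(A\times E)$, so
\[
 \V(A\times E)=\V(A\times Q(K)\times E).
\]
By hypothesis and Lemmas~\ref{lem:finite} and~\ref{lem:six}, the left side is
finitely based and the right side is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Lemma~\ref{lem:transfer} applies to $E$ in all six rows. Passing to opposites
preserves finite basability, so it also applies to $E^{\op}$ in rows 4 and 6.
All identities in this proof hold in $E$.

Rows 1 and 2 give
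\begin{equation}\label{eq:t12}
 x\preceq xyz,\qquad\text{and one of}\qquad
 x\preceq xy+yz,\quad y\preceq xy+yz.
\end{equation}
Either alternative implies $x\preceq x^2$, and so $x^k\preceq x^{k+1}$ for
all $k$. Identifying all variables in the absorption from row 3 gives
$x^m\preceq x^2$ for some $m\geq3$. Hence $x^2\approx x^3$, and $x^2$ absorbs
every power of $x$.

In row 4, substitute $x$ for $a,b,c$ and $u,v$ for $d,e$. Using the opposite
as well, we obtain
\begin{equation}\label{eq:t4}
 u+v\preceq x^2+uv.
\end{equation}
Row 6 and its opposite give
\begin{equation}\label{eq:t6}
 x^2\preceq x+xy,\qquad y^2\preceq y+xy.
\end{equation}
In row 5, substitute $x$ for $a,b,c,e$ and $u$ for $d$. This gives
$ux^k\preceq u+x^2$ for some $k\geq1$. By \eqref{eq:t6},
\[
 u^2\preceq u+ux^k\preceq u+x^2.
\]
Replacing $u$ by $u+v$ yields $uv\preceq u+v+x^2$. Together with
\eqref{eq:t4}, this proves
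\begin{equation}\label{eq:square}
 x^2+uv\approx x^2+u+v.
\end{equation}

It remains to note that every $\bR\in\mathcal R$ absorbs $x^2$ or $y^2$. For
$x+xy$ and $y+xy$ this is \eqref{eq:t6}. By \eqref{eq:t12}, the word $xyz$
absorbs $x+x(yz)$, and $xy+yz$ absorbs $x+xy$ or $y+yz$, so \eqref{eq:t6}
applies again. Adding $\bR$ to the appropriate instance of \eqref{eq:square}
now gives \eqref{eq:basis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and
(iii)$\Rightarrow$(iv) is Theorem~\ref{thm:tests}. Lemma~\ref{lem:ten} shows
that (iv), (v) and (vi) are equivalent. Theorem~\ref{thm:G} gives
(v)$\Rightarrow$(i).
\end{proof}

\section{The two implications taken separately}\label{sec:separate}

\subsection{Only the forward implication}

\begin{proof}[Proof of Theorem~\ref{thm:separate}\textup{(i)}]
Let $E$ be the chain $0<1<2$, with maximum as addition, with $0\cdot0=0$, and
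with all other products equal to $2$. It is isomorphic to
$Q(a^+\cup\{b\})$, and its subsemiring $\{0,2\}$ is isomorphic to $M_2$. Let
$\con_2(\bP)$ be the set of letters occurring in summands of $\bP$ of length
at least two.

A nontrivial absorption $\bw\preceq\bP$ holds in $E$ exactly when
$\con(\bw)\subseteq\con_2(\bP)$. Indeed, under this condition either $\bP$
has value $2$ or $\bw$ has value $0$. If
$x\in\con(\bw)\setminus\con_2(\bP)$, then assigning $1$ to $x$ and $0$ to the
other variables refutes the absorption.

Let $S$ be finitely based. By \eqref{eq:M2}, we may replace $S$ by
$S\times M_2$, which does not change $\V(S\times E)$. Take a rule set
$\Sigma$ for $S$. Each of its members $\bp\preceq\bq$ now satisfies
$\con(\bp)\subseteq\con(\bq)$. Modify such a member in all possible ways by
making, for each $x\in\con(\bp)$, one of four changes: substitute $x'x''$ for
$x$, or add to the right side one of $s_xx$, $xt_x$, $s_xxt_x$. The variables
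introduced are new. The resulting finite set $\Gamma$ holds in $S\times E$.

Let $\bw\preceq\bP$ be a nontrivial absorption of $S\times E$. A singleton of
$\bP$ outside $\con_2(\bP)$ does not occur in $\bw$, so we can eliminate it
by substituting a longer summand of $\bP$ for it. We may thus assume that
$\con(\bP)=\con_2(\bP)$. Put $K=\cl_\Gamma(\bP)$. Its words are over
$\con(\bP)$, because $\Gamma$ holds in $M_2$.

Suppose that $\varphi(\bq)\subseteq K$, with $\bp\preceq\bq$ in $\Sigma$. For
each $x\in\con(\bp)$, the word $\varphi(x)$ either has length at least two or
is a letter in a summand of $\bP$ of length at least two. Hence a member of
$\Gamma$ gives $\varphi(\bp)\in K$. So $K$ is $S$-closed and contains $\bw$.
Thus $\Gamma$ is a basis for $S\times E$.

The values $x=y=z=0$ and $u=v=1$ violate \eqref{eq:basis}. By
Theorem~\ref{thm:main}, the equivalence fails for some finite $S$, and only
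the reverse implication can be responsible.
\end{proof}

\subsection{Only the reverse implication}

\begin{proof}[Proof of Theorem~\ref{thm:separate}\textup{(ii)}]
Let $E=Q(\{a,ab\})$. Its elements are $a,b,e,\infty$. We have $ab=e$ and
$a+e=e$, and all other products and sums of distinct elements are $\infty$.
By row 6 of Lemma~\ref{lem:six}, the forward implication fails for $S=A_5$.

Call a polynomial \emph{full} if it contains an image of $xyz$, $y+xy$ or
$xy+yz$ under a word substitution. Full polynomials are constantly $\infty$
on $E$. Thus, for any $S$, every absorption of $S$ with a full right side
holds in $S\times E$.

Suppose that $S\times E$ is finitely based. Let $\bw\preceq\bP$ hold in $S$
and fail in $E$, so that $\bP$ is not full. If $\bP$ is a sum of variables,
then $S$ satisfies $x^k\preceq x$ for some $k\geq2$, as in
Lemma~\ref{lem:one}. This identity makes every polynomial equal to a full
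one, so adding it to a basis for $S\times E$ gives a basis for $S$.

Assume that this never happens. Send the sources of $\bP$ to $x$, its targets
to $y$, its singletons other than sources to $xy$, and all remaining
variables to $x^3$. The image $\bR$ of $\bP$ is $xy$ or $x+xy$, and $\bP$
contains a copy of $\bR$. The image $\bh$ of $\bw$ is neither $x$ nor $xy$,
because $\bw\notin\bP$ and $E$ satisfies $x\preceq xy$ and $xv\preceq xy+uv$.
Hence $\bR+\bh$ is full, and $S\models\bh\preceq\bR$.

Choose one such identity for each of the at most two polynomials $\bR$ that
arise. The chosen identities make every $\bP$ under consideration equal to a
full polynomial. Together with a basis for $S\times E$, they therefore form a
basis for $S$.
\end{proof}

\subsection{Varieties containing
\texorpdfstring{$L_2$, $R_2$, $D_2$ or $N_2$}{L2, R2, D2 or N2}}

\begin{proof}[Proof of Theorem~\ref{thm:separate}\textup{(iii)}]
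By hypothesis, $E$ satisfies a nontrivial absorption $\bp\preceq\bq$. After
multiplying on both sides by a new variable $g$, we may assume that $\bp$ and
all summands of $\bq$ begin and end with $g$. Fix $m$ greater than all their
lengths. Using distinct variables, put
\[
 \bz_k=z_1\cdots z_k,\qquad
 \mathbf D_k=\sum_{i=1}^k s_iz_it_{i,1}\cdots t_{i,m+1}.
\]
Let $\mathcal V$ be the locally finite variety defined by
\begin{gather*}
 t\preceq\bz_{m+4},\qquad z_2\preceq\bz_m+\mathbf D_m,\\
 z_3\preceq z_2+\bz_{m+1}+\mathbf D_{m+1},\qquad
 t\preceq z_2+\bz_{m+2}+\mathbf D_{m+2}.
\end{gather*}

Call a letter \emph{guarded} in a language $K$ if it is the second letter of
a word of $K$ of length $m+3$. The summands of $\mathbf D_k$ have this
length, so they force letter images and empty contexts. Hence $K\neq X^+$ is
$\mathcal V$-closed exactly when its words have length at most $m+3$ and
every word $z_1\cdots z_k\in K$ made of guarded letters satisfies the
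following conditions:
\begin{itemize}
\item if $k=m$, then $z_2\in K$;
\item if $k=m+1$ and $z_2\in K$, then $z_3\in K$;
\item if $k=m+2$, then $z_2\notin K$.
\end{itemize}

Given a closed $K$ and $\bw\notin K$, identify letters that agree both in
being guarded and in belonging to $K$. If $|\bw|\leq m+3$, exempt the letters
of $\bw$ from all identifications. At most $m+7$ letters remain. The image of
$K$ still satisfies the conditions above and omits the image of $\bw$. By
Lemma~\ref{lem:fg}, a finite semiring $S$ generates $\mathcal V$.

For $n\geq1$ and new variables $x_0,\dots,x_n$, put
\[
 L=\bq+gx_0g^{m-2}+\sum_{i=1}^n gx_{i-1}x_ig^{m-2}+gx_ng^m
   +\sum_{z\in\{g,x_0,\dots,x_n\}}gzg^{m+1}.
\]
The closure $\cl_S(L)$ contains $x_0,\dots,x_n$ in turn, and so equals $X^+$.
Thus $\bp\in\cl_{S\times E}(L)\setminus L$.

A polynomial $\bP\subseteq L$ with fewer than $n$ summands omits some word
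$gx_{j-1}x_jg^{m-2}$. Deleting this word from $L$ and adding
$x_0,\dots,x_{j-1}$ gives an $S$-closed language that contains $\bP$. No
$x_i$ lies in $\cl_E(L)$: in each of $L_2,R_2,D_2,N_2$, assigning $1$ to
$x_i$ and $0$ to all other variables gives $L$ the value $0$. Hence
$\cl_{S\times E}(\bP)\subseteq L$, and Lemma~\ref{lem:nfb} shows that
$S\times E$ is nonfinitely based.
\end{proof}

The requirement that $\V(E)$ be a proper variety holds for every finite $E$.
It cannot be dropped, since otherwise $S\times E$ generates the finitely
based variety of all ai-semirings for every $S$.

\begin{thebibliography}{99}

\bibitem{BS}
Burris, S., Sankappanavar, H.P.:
A Course in Universal Algebra.
Springer, New York (1981).

\bibitem{Ding}
Ding, F.:
A nonfinitely based additively idempotent semiring whose zero extension is
finitely based.
Preprint, arXiv:2612.08968.

\bibitem{GRZ}
Gao, Z.D., Ren, M.M., Zhao, X.Z.:
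The finite basis problem for the flat semirings $S(W)$.
Preprint, arXiv:2608.12284.

\bibitem{HN}
Hell, P., Ne\v{s}et\v{r}il, J.:
Graphs and Homomorphisms.
Oxford University Press, Oxford (2004).

\bibitem{Jackson}
Jackson, M.:
The finite basis problem for semirings is hard.
Preprint, arXiv:2612.42498.

\bibitem{JRZ}
Jackson, M., Ren, M.M., Zhao, X.Z.:
Nonfinitely based ai-semirings with finitely based semigroup reducts.
J. Algebra \textbf{611}, 211--245 (2022).

\bibitem{LRY}
Lyu, S.M., Ren, M.M., Yue, M.Y.:
A new limit variety of additively idempotent semirings.
Preprint, arXiv:2604.18588.

\bibitem{MY}
Ma, Q.R., Yue, M.Y.:
Two-element factors and finite bases for additively idempotent semirings.
Preprint, arXiv:2610.21605.

\bibitem{Polak}
Pol\'ak, L.:
Syntactic semiring of a language.
In: Mathematical Foundations of Computer Science 2001.
Lecture Notes in Computer Science, vol.~2136, pp.~611--620.
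Springer, Berlin (2001).

\bibitem{YRG}
Yue, M.Y., Ren, M.M., Gao, Z.D.:
Two nonfinitely based additively idempotent semirings of order four.
Int. J. Algebra Comput. (2026), published online; arXiv:2603.00015.

\end{thebibliography}
\end{document}
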